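\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\begin{center}
{\LARGE The Retrieval--Categorization Transition\\[2mm]
of a Three-state Attractor Neural Network}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
The parallel dynamics of a Hebbian network that learns three-state concepts from $s$ examples of correlation $b$ is analysed rigorously, for unlimited times and for connectivities from extreme dilution to full connection. Let $\alpha$ be the loading, $A$ the pattern activity and $\theta$ a threshold high enough to keep the inactive neurons silent. For large $sb^2$, stable retrieval of the examples ends on the surface
\[
sb^3+\theta+\sqrt{2\alpha As\ln(sb^2)}=1 .
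\]
Beyond it a vanishing fraction of errors is enough to carry the network to the concept. The fully connected Hopfield model is included as a special case. At low activity the categorization capacity is shown to be asymptotic to $sb^4/\{2[1+(s-1)b^4]A\ln(1/A)\}$ for every connectivity.
\end{abstract}

\section*{1. Introduction}

A Hopfield network that is taught only noisy examples of some concepts can build attractors close to the concepts themselves. This was found by Fontanari and Meir \cite{FM89,F90}, and the passage from retrieval of the examples to categorization was soon seen in simulations \cite{BA92}. It was also known that correlations endanger retrieval: patterns of bias $b$ cease to be error-free fixed points when their number exceeds $1+1/b^2$ \cite{AGS87} (see also \cite{FT90}).

Dominguez and Boll\'e \cite{DB97} allowed neurons, examples and concepts to take three states, and derived the evolution equations for extreme dilution. By solving these numerically at selected parameters, they observed a transition from retrieval to categorization with growing $s$ or $b$. They also observed that a low activity and a tuned threshold allow many concepts to be categorized. Symmetrically diluted binary networks and fully connected multi-state networks were later treated with the replica method \cite{KT99,ETD99}.

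More recently the binary model has been studied under the name of unsupervised Hebbian learning. Agliari et al.\ \cite{AABD22} used one-step signal-to-noise estimates and replica-symmetric equations to describe the crossover from examples to concepts. They found that a concept needs $s\sim b^{-2}$ examples at low loading and $s\sim b^{-4}$ at high loading. Estimates of the capacity for concepts have since been obtained from spectral criteria \cite{AMFV26} and from random duality theory \cite{S26}. To our knowledge, no sharp boundary has been proved for the point where the dynamics, with a small fraction of errors allowed, leaves an example for its concept.

Here we determine this boundary in closed form for $sb^2\to\infty$, which is the regime where weakly correlated examples fix their concept with vanishing error. The term $sb^3$ in the boundary is the mean pull of the other examples, and is visible in any one-step calculation. The logarithmic term is not. It arises because a fraction $\varepsilon$ of neurons turning towards the concept creates a field of order $sb^2\varepsilon$, so that an error rate of order $1/(sb^2)$ is already too large. We also prove a sharp formula for the categorization capacity at low activity. Both numerical observations of \cite{DB97} thus become exact asymptotic laws, which extend beyond extreme dilution and beyond bounded times.

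Section 2 defines the model and the limits taken. Section 3 derives the estimates that control the dynamics. Section 4 states and proves the two results, and Section 5 indicates what remains open.

\section*{2. The model}

The $N$ neurons $\sigma_i\in\{0,\pm1\}$ evolve in parallel,
\begin{equation}
\sigma_{i,t+1}=F_\theta\big((J\sigma_t)_i\big),\qquad
F_\theta(h)=\begin{cases}\mathrm{sign}(h),&|h|>\theta,\\ 0,&|h|\le\theta.\end{cases}
\end{equation}
The concepts $\xi_i^\mu$, $\mu=1,\dots,p$, equal $\pm1$ with probability $A/2$ each and $0$ otherwise. Their examples are $\eta_i^{\mu\rho}=\xi_i^\mu\lambda_i^{\mu\rho}$, $\rho=1,\dots,s$, where $\lambda_i^{\mu\rho}=\pm1$ with probability $b_\pm=(1\pm b)/2$ and $b>0$. The couplings are $J_{ii}=0$ and
\begin{equation}
J_{ij}=\frac{C_{ij}}{CA}H_{ij},\qquad
H_{ij}=\sum_{\mu=1}^p\vec\eta_i^{\,\mu}\cdot\vec\eta_j^{\,\mu},\qquad
\vec\eta_i^{\,\mu}=(\eta_i^{\mu\rho})_{\rho\le s},
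\end{equation}
where $C_{ij}\in\{0,1\}$ has mean $C/N$. All the variables $\xi_i^\mu,\lambda_i^{\mu\rho},C_{ij}$ are independent. We assume only that $C=C(N)\to\infty$, $C\le N$ and $p/C\to\alpha>0$. The model of \cite{DB97} has $C\ll\ln N$. The Hopfield model has $C=N$, $A=1$ and $\theta=0$.

We write $\xi=\xi^1$ and $\eta=\eta^{11}$, and call site $i$ active if $\xi_i\ne0$ and silent otherwise. Performance is measured by
\begin{equation}
D_t=\frac{\|\sigma_t-\eta\|^2}{N},\quad
E_t=\frac{\|\sigma_t-\xi\|^2}{N},\quad
M_t=\frac{\xi\cdot\sigma_t}{NA},\quad
Q_t=\frac{\|\sigma_t\|^2}{N}.
\end{equation}
The zero state has $E=A$, so good categorization means $E\ll A$. The set of states that differ from a state $\zeta$ at no more than $\varepsilon N$ sites is denoted by $B(\zeta,\varepsilon)$.

The initial state $\sigma_0$ is obtained from $\eta$ by resetting each site to $\xi_i$, independently, with probability $d$. The main case is $d=0$, where the network starts at the example. For $N\to\infty$ the overlaps of $\sigma_0$ with $\xi$, with $\eta$ and with each other example of $\xi$, all normalized by $NA$, are
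\begin{equation}
M_0=b+(1-b)d,\qquad m_0=1-(1-b)d,\qquad \bar m_0=bM_0 .
\end{equation}
We shall use the abbreviations
\begin{equation}
\Lambda=sb^2,\quad \Lambda'=(s-1)b^2,\quad r=s[1+(s-1)b^4],\quad \nu^2=\alpha rA .
\end{equation}
The covariance matrix of $\vec\eta_i^{\,\mu}$ is $A\Sigma$, where $\Sigma=(1-b^2)I+b^2\mathbf{1}\mathbf{1}^T$ and $\mathrm{tr}\,\Sigma^2=r$.

As in \cite{DB97}, the limit $N\to\infty$ is taken first, at fixed $s,b,\alpha,A,\theta,d$. ``With high probability'' (w.h.p.) refers to this limit. The parameters then run through a sequence with $\Lambda\to\infty$. In Section 4 the symbols $o$ and $O$ refer to this second limit, unless $N$ is explicitly sent to infinity, and every assertion is meant for all sufficiently late members of the sequence. Brackets denote expectations, $z$ is a standard Gaussian variable with density $\varphi$ and distribution function $\Phi$, and $K$ stands for absolute constants.

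\section*{3. The dynamics at arbitrary connectivity}

In this section the parameters are fixed and $N\to\infty$. We begin with the first time step. Let $g_i$ be the crosstalk, i.e., the part of $(J\sigma_0)_i$ that comes from the concepts $\mu\ge2$.

We shall need to compare it with the crosstalk of a second data set. For $\mu\ge2$ put $\tilde\eta_i^{\mu\rho}=|\xi_i^\mu|\chi_i^{\mu\rho}$, with independent fair signs $\chi_i^{\mu\rho}$. Realize the examples by taking, independently, $\eta_i^{\mu\rho}=\xi_i^\mu$ with probability $b$ and $\eta_i^{\mu\rho}=\tilde\eta_i^{\mu\rho}$ otherwise. This gives them the right law. Let $\tilde g_i$ be the crosstalk computed from the $\tilde\eta^{\mu\rho}$. It does not depend on the signs of the concepts $\mu\ge2$.

\begin{lemma}\label{one}
The empirical distribution of $(\xi_i,\lambda_i^{11},(J\sigma_0)_i)$ converges weakly, in probability, to the law of $(\xi,\lambda,h)$, where
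\begin{equation}\label{field}
h=\xi\,(m_0\lambda+\bar m_0S)+\omega .
\end{equation}
Here $\xi,\lambda,S,\omega$ are independent, $\xi$ and $\lambda$ are distributed as $\xi_i$ and $\lambda_i^{11}$, $S$ is a sum of $s-1$ independent copies of $\lambda$, and $\omega=\nu z$. The convergence holds jointly with that of $(g_i,\tilde g_i)$ to a centred Gaussian pair $(\omega,\tilde\omega)$, independent of $(\xi,\lambda,S)$, with
\begin{equation}\label{diff}
\av{(\omega-\tilde\omega)^2}\le\nu^2(sb^4+4b).
\end{equation}
\end{lemma}

\begin{proof}
The sites are exchangeable, so it suffices to show that sites $1$ and $2$ converge to two independent copies of the limit. The contribution of the first concept converges by the law of large numbers.

Condition on the patterns at sites $1$ and $2$. The mutual couplings of these sites tend to zero in probability. Apart from them, $(g_1,\tilde g_1,g_2,\tilde g_2)$ is a sum over $j\ge3$ of independent centred vectors, whose fourth moments add up to $O(p^2/C^3)\to0$. The conditional covariances are $1/C$ times sums over $\mu$ of bounded i.i.d.\ terms. For instance, the variance of $g_1$ is asymptotic to
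\[
\frac1C\sum_{\mu\ge2}\vec\eta_1^{\,\mu}\cdot\Sigma\,\vec\eta_1^{\,\mu}\to\alpha rA .
\]
Likewise the variance of $\tilde g_1$ tends to $\alpha sA$, its covariance with $g_1$ to $\alpha sA(1-b)^2$, and all covariances between the two sites to zero. Lyapunov's central limit theorem gives the convergence. Finally $\av{(\omega-\tilde\omega)^2}=\alpha sA[(s-1)b^4+4b-2b^2]$.
\end{proof}

Taking $d=0$ or $d=1$ gives the fields at the example and at the concept. We shall repeatedly use the Gaussian and Hoeffding bounds
\begin{equation}\label{tails}
\Pr(|\omega|>w)\le e^{-w^2/2\nu^2},\qquad
\Pr\Big(\Big|\frac{S}{(s-1)b}-1\Big|>w\Big)\le2e^{-w^2\Lambda'/2}.
\end{equation}
The exponent in the first is asymptotically exact when $w/\nu\to\infty$.

For $C\ll\ln N$ the one-step law can be iterated. This is the result of \cite{DB97}, obtained by the method of \cite{DGZ87}: at each fixed time the overlaps and the activity converge to the solution of
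\begin{gather}
m_{t+1}=\av{\lambda F_\theta(h_t)},\qquad
\bar m_{t+1}=\frac{\av{SF_\theta(h_t)}}{s-1},\qquad
M_{t+1}=\av{F_\theta(h_t)},\nonumber\\
Q_{t+1}=A\av{F_\theta(h_t)^2}+(1-A)\Pr(|\omega_t|>\theta),\label{rec}
\end{gather}
where $h_t=m_t\lambda+\bar m_tS+\omega_t$, $\omega_t=\nu_tz$ and $\nu_t^2=\alpha rQ_t$. We use (\ref{rec}) only in Theorem \ref{main}(c).

Other connectivities and unlimited times require estimates that are uniform over states. Split $J=T+R$, where for $i\ne j$
\[
T_{ij}=\frac{H_{ij}}{NA},\qquad R_{ij}=\frac{(C_{ij}-C/N)H_{ij}}{CA},
\]
and both diagonals vanish.

\begin{lemma}\label{unif}
Fix $0<\varepsilon\le1$ and put $n=\varepsilon N$, $L=\ln(e/\varepsilon)$. W.h.p., for all $u,v\in[-1,1]^N$ with at most $n$ nonzero entries each,
\begin{align}
|u\cdot Tv|&\le KnL\big[\sqrt{\alpha r\varepsilon}+(1+\Lambda)\varepsilon/A\big],\label{T}\\
|u\cdot Rv|&\le KnL\sqrt{\alpha r\varepsilon},\label{R}\\
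\sum_\mu(\xi^\mu\cdot v/N)^2&\le K\varepsilon(\alpha+\varepsilon L).\label{V}
\end{align}
\end{lemma}

\begin{proof}
By convexity we may take $u,v\in\{0,\pm1\}^N$. There are at most $e^{4nL}$ such pairs.

For (\ref{T}) we use decoupling, as in \cite{RV13}. The quantity $NA\,u\cdot Tv$ is a sum of $p$ independent copies of $Y=\sum_{i\ne j}u_iv_j\,\vec\eta_i\cdot\vec\eta_j$, where the $\vec\eta_i$ belong to a single concept. For a uniformly random set ${\cal I}$ of sites put $U=\sum_{i\in{\cal I}}u_i\vec\eta_i$ and $V=\sum_{j\notin{\cal I}}v_j\vec\eta_j$. Then $Y$ is the average of $4U\cdot V$ over ${\cal I}$, so $\av{e^{tY}}\le\av{e^{4tU\cdot V}}$.

Condition on ${\cal I}$ and on the support of the concept. Let $k\le n$ be the larger of the numbers of sites that this support shares with the supports of $u$ and of $v$. At a site of the support, Hoeffding's lemma gives
\[
\av{e^{w\cdot\vec\eta_i}}\le\cosh(b\,w\cdot\mathbf 1)\,e^{\|w\|^2/2}\le e^{w\cdot\Gamma w/2},
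\qquad\Gamma=I+b^2\mathbf 1\mathbf 1^T .
\]
Here $\|\Gamma\|=1+\Lambda$ and $\mathrm{tr}\,\Gamma^2=s+2\Lambda+\Lambda^2\le4r$. Since $U$ and $V$ are now independent, replacing them in turn by Gaussian vectors of covariance $k\Gamma$ can only increase the expectation. For $t=\tau/n$ with $0<\tau\le1/[6(1+\Lambda)]$, the conditional expectation is therefore at most
\[
\det(I-16t^2k^2\Gamma^2)^{-1/2}\le\exp[64r\tau^2(k/n)^2].
\]
By Chebyshev's inequality $k\le2An$ except with probability $O(1/N)$, uniformly in $u,v$. Hence $\av{e^{tY}}\le e^{256r\tau^2A^2}+O(1/N)$. As $p\le2\alpha N$ for large $N$, the exponential Markov inequality and a union bound give, w.h.p.\ for all pairs,
\[
u\cdot Tv\le n\Big[\frac{5\varepsilon L}{\tau A}+512\,\alpha r\tau A\Big].
\]
Taking $\tau$ to be the smaller of $1/[6(1+\Lambda)]$ and $A^{-1}\sqrt{\varepsilon L/(\alpha r)}$ proves (\ref{T}).

For (\ref{R}) put $G_{ij}=H_{ij}/(A\sqrt{pr})$. These variables converge in law to $z$ and have bounded fourth moments. Thus
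\[
\av{(G_{ij}^2-8L)_+}\to\av{(z^2-8L)_+}\le4\sqrt2\,e^{-2L}<\varepsilon^2 .
\]
Disjoint pairs of sites are independent, so Chebyshev's inequality gives $\sum_{i\ne j}(G_{ij}^2-8L)_+\le n^2$ w.h.p. It follows that $\sum_{i\ne j}u_i^2v_j^2G_{ij}^2\le9Ln^2$ for all $u,v$ at once.

The entries $R_{ij}$ with $|H_{ij}|>C^{3/4}$ have an expected absolute sum of at most $2N\av{H_{12}^4}/(AC^{9/4})=o(N)$, and can be dropped. Given the patterns, the rest of $u\cdot Rv$ is a sum of independent centred terms, each bounded by $C^{-1/4}/A\to0$, with total variance at most $18\alpha r\varepsilon nL$. For a suitable $K$, Bernstein's inequality bounds the probability that a given pair violates (\ref{R}) by $2e^{-5nL}$. A union bound completes the argument.

For (\ref{V}), the bound $\av{e^{t\xi^\mu\cdot v}}\le e^{t^2n/2}$ implies $\av{e^{(\xi^\mu\cdot v)^2/4n}}\le\sqrt2$. So $\sum_\mu(\xi^\mu\cdot v)^2$ exceeds $4n(p+5nL)$ with probability at most $e^{-5nL}$, and a union bound applies again.
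\end{proof}

These bounds confine the dynamics, by a counting argument of the kind used for independent binary patterns in \cite{KP88,LV15}. With $K$ as in Lemma \ref{unif}, put
\begin{equation}\label{delta}
\delta_\varepsilon=8KL\big[\sqrt{\alpha r\varepsilon}+(1+\Lambda)\varepsilon/A\big].
\end{equation}
We say that site $i$ has margin $\delta$ in the state $\zeta$ if $F_\theta(h)=\zeta_i$ whenever $|h-(J\zeta)_i|\le\delta$.

\begin{lemma}\label{trap}
W.h.p.\ the following holds for all states $\zeta$. If $\sigma\in B(\zeta,\varepsilon)$, then $|(J\sigma-J\zeta)_i|\le\delta_\varepsilon$ at all but $\varepsilon N/2$ sites. Consequently, if all but $\varepsilon N/2$ sites have margin $\delta_\varepsilon$ in $\zeta$, the dynamics maps $B(\zeta,\varepsilon)$ into itself.
\end{lemma}

\begin{proof}
Suppose the first claim fails. Put $v=(\sigma-\zeta)/2$. Let $u_i=\mathrm{sign}(Jv)_i$ on $\lceil\varepsilon N/2\rceil$ of the offending sites and $u_i=0$ elsewhere. Then $u\cdot Jv>n\delta_\varepsilon/4$, contrary to (\ref{T}) and (\ref{R}). For the second claim, the updated state can differ from $\zeta$ only on the union of the two exceptional sets.
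\end{proof}

\section*{4. Retrieval and categorization}

We first locate the transition. Fix $0<A\le1$ and $0\le\theta<1$, and let
\begin{equation}\label{scal}
\Lambda\to\infty,\qquad\Lambda M_0\to x\in[0,\infty),\qquad
\nu\sqrt{2\ln\Lambda}\to\kappa\in[0,\infty).
\end{equation}
Then $b$ and $d$ are $O(1/\Lambda)$, $sb^4=O(b)$, $r/s\to1$ and $\nu\to0$. For a start at the example,
\[
x=\lim sb^3,\qquad\kappa=\lim\sqrt{2\alpha As\ln(sb^2)} .
\]

\begin{theorem}\label{main}
Assume (\ref{scal}), and if $A<1$ assume also $\kappa<\theta$. There is a constant $\gamma>0$ such that the following hold w.h.p.
\begin{itemize}
\item[(a)] Let $x+\theta+\kappa<1$. For every connectivity, $D_t\le4\Lambda^{-1-\gamma}$ for all $t\ge1$.
\item[(b)] Let $x+\theta+\kappa>1$ and $x>0$. For every connectivity, $M_2=1-o(1)$. If $A=1$, then moreover $\sup_{t\ge2}E_t=o(1)$.
\item[(c)] Let $x+\theta+\kappa>1$ and $C\ll\ln N$. There is a time $t_0$, independent of $N$, such that $E_t\le4\Lambda^{-1-\gamma}$ for all $t\ge t_0$. If $x>0$ one can take $t_0=2$.
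\end{itemize}
On both sides of the transition, and for every connectivity, the dynamics maps $B(\xi,\Lambda^{-1-\gamma})$ into itself.
\end{theorem}

To make the boundary explicit, take $d=0$ and $b\to0$, with $\alpha A\ln(1/b)/(2b^3)\to q<\infty$. For $s\simeq x/b^3$ we have $\kappa=2\sqrt{qx}$. Subject to $\kappa<\theta$ when $A<1$, the critical number of examples is therefore
\begin{equation}\label{sc}
s_c\simeq\frac{\big(\sqrt{q+1-\theta}-\sqrt q\,\big)^2}{b^3}
\end{equation}
for every connectivity. For the Hopfield model with $q=0$ this is $b^{-3}$, far above the error-free limit $1+b^{-2}$. Examples and concepts are both stable for $b^{-2}\ll s<s_c$.

When $sb^3\to0$ the boundary becomes $2\alpha As\ln(sb^2)=(1-\theta)^2$. Parts (a) and (c) cover this case at $d=0$. For other connectivities, parts (a) and (b) show that this boundary separates stability from instability against the perturbation $d=x/\Lambda$, with $x>0$ arbitrarily small.

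In the range $1-\theta-\kappa<x<1-\theta$, Lemma \ref{one} gives $D_1=o(1)$. A one-step criterion would thus declare the example stable, although for $x>0$ it is lost at the next step.

\medskip
For the proof put $a=1-\theta$. We call a probability negligible if it is smaller than every power of $1/\Lambda$. By (\ref{tails}) with $w=\Lambda^{-1/4}$, and the symmetry of $\omega$, the field (\ref{field}) at an active site has the form
\begin{equation}\label{act}
\xi h=\lambda+x+o(1)+\omega
\end{equation}
outside an event of negligible probability. At a silent site $h=\omega$. The constants $\delta,\gamma>0$ below are chosen small in terms of $x,\theta,\kappa$. If $A<1$ we require in particular $\theta-\delta>\kappa\sqrt{1+2\gamma}$, so that
\begin{equation}\label{sil}
\Pr(|\omega|>\theta-\delta)\le\Lambda^{-1-2\gamma}.
\end{equation}

\begin{proof}[Proof of (a) and of the last assertion]
Put $\varepsilon=\Lambda^{-1-\gamma}$. Then $\delta_\varepsilon\to0$ by (\ref{delta}).

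In the state $\xi$ an active site has $\xi h=b(\lambda+S)+\omega$, which exceeds $\Lambda/2$ up to a negligible probability. Together with (\ref{sil}), this shows that all but a fraction $o(\varepsilon)$ of the sites have margin $\delta$. By Lemma \ref{trap}, $B(\xi,\varepsilon)$ is invariant.

Now let $x+\kappa<a$, and require $a-x-2\delta>\kappa\sqrt{1+2\gamma}$. By (\ref{act}) and (\ref{tails}), an active site has $\lambda\xi h>\theta+\delta$ except with probability $2\Lambda^{-1-2\gamma}$. With (\ref{sil}) this gives $\sigma_1\in B(\eta,\varepsilon)$. The same estimate holds for the fields in the state $\eta$, where $x$ is replaced by $sb^3\le x+o(1)$. So all but a fraction $o(\varepsilon)$ of the sites have margin $\delta$ in $\eta$, and $B(\eta,\varepsilon)$ is invariant. On this set $D\le4\varepsilon$.
\end{proof}

\begin{proof}[Proof of (b)]
Put $\Delta=\sigma_1-\eta$. We show that $\Delta$ points towards $\xi$, that it has little overlap with the other concepts, and that it dominates the next field.

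\emph{Overlap with $\xi$.} Let $\pi_\pm$ be the limiting probability that $\Delta_i\ne0$ at an active site with $\lambda=\pm1$. If $x>a$, then (\ref{act}) gives $\pi_-\to1$ and $\pi_+\to0$. If $x\le a$, then $\kappa>a-x\ge0$ and
\[
\pi_\pm=\Lambda^{-(a\pm x)^2/\kappa^2+o(1)} .
\]
In both cases $\pi_-\ge\Lambda^{-1+2\gamma}$ for small $\gamma$, and $\pi_+=o(\pi_-)$ because $x>0$. By (\ref{sil}) the silent sites also change with probability $o(\pi_-)$. The limiting fraction of changed sites is thus
\[
\varepsilon_1=(1+o(1))Ab_-\pi_-\ge\Lambda^{-1+\gamma}.
\]
The limit of $\xi\cdot\Delta/(NA)$ is at least $b_-\pi_--2b_+\pi_+$. Hence w.h.p.
\begin{equation}\label{y}
y:=\Lambda\,\frac{\xi\cdot\Delta}{NA}\ge\frac{\Lambda\varepsilon_1}{2}\ge\frac{\Lambda^\gamma}{2}.
\end{equation}

\emph{Overlap with the other concepts.} We claim that w.h.p.
\begin{equation}\label{others}
\sum_{\mu\ge2}(\xi^\mu\cdot\Delta/N)^2=o(\varepsilon_1^2).
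\end{equation}
The uniform bound (\ref{V}) is too weak for this, so we use the second data set. Put $\tilde\sigma_i=F_\theta((J\sigma_0)_i-g_i+\tilde g_i)$. By (\ref{diff}), the event $|\omega-\tilde\omega|>\nu\Lambda^{-1/4}$ has negligible probability. Outside it, the two outputs can differ only if $h$ lies within $\nu\Lambda^{-1/4}$ of $\pm\theta$. For every real $w$,
\begin{equation}\label{mills}
\Pr(|z-w|\le\Lambda^{-1/4})\le\Lambda^{-1/5}\Phi(-|w|)+\Lambda^{-3}.
\end{equation}
Indeed, for $|w|\le3\sqrt{\ln\Lambda}$ the density on this interval is at most $2\varphi(w)\le K(1+|w|)\Phi(-|w|)$, and for larger $|w|$ the Gaussian tail bound suffices.

The set where $F_\theta=\eta_i$ is an interval lying on one side of each threshold. So when (\ref{mills}) is applied at a threshold, conditionally on $(\xi,\lambda,S)$, the factor $\Phi(-|w|)$ is at most the conditional probability that the site changes. Averaging, we find that w.h.p.\ $\tilde\sigma$ and $\sigma_1$ differ on a fraction of at most
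\[
\varepsilon_2=3\Lambda^{-1/5}\varepsilon_1
\]
of the sites. Note that $\alpha\le\nu^2/(A\Lambda)=o(\varepsilon_1)$ and $\ln(e/\varepsilon_2)=O(\ln\Lambda)$. Therefore (\ref{V}) gives $\sum_\mu[\xi^\mu\cdot(\sigma_1-\tilde\sigma)/N]^2=o(\varepsilon_1^2)$.

The remaining vector $\tilde\sigma-\eta$ has squared norm at most $5\varepsilon_1N$ w.h.p., and it does not depend on the signs of the concepts $\mu\ge2$. Averaged over these signs alone, $\sum_{\mu\ge2}[\xi^\mu\cdot(\tilde\sigma-\eta)/N]^2$ has mean at most $10\alpha\varepsilon_1=o(\varepsilon_1^2)$. Its variance is at most $Kp/N^2$, which vanishes as $N\to\infty$. This proves (\ref{others}).

\emph{The second field.} Let $\Xi$ be the $N\times p$ matrix of concepts. Write the $N\times ps$ matrix of examples as $X=\bar X+Z$, where $\bar X$ has the columns $b\xi^\mu$, each repeated $s$ times. Then $\bar X\bar X^T=\Lambda\Xi\Xi^T$. Given $\Xi$, the entries of $Z$ are independent, centred and bounded by $2$.

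A matrix with such entries and at most $N$ rows and columns has operator norm at most $K\sqrt N$ w.h.p.\ \cite[Theorem 4.4.5]{V18}. This applies to $Z$ and to $\Xi$, because $\alpha s\to0$. The matrix $T$ equals $XX^T/(NA)$ with its diagonal removed, and the diagonal entries are at most $2\alpha s/A$. Consequently
\[
\big\|T-\Lambda\Xi\Xi^T/(NA)\big\|=O(\sqrt\Lambda).
\]
Using (\ref{others}), then this bound, and then (\ref{R}) with $\varepsilon=1$, we obtain
\[
\frac1N\sum_i|(J\Delta)_i-y\xi_i|
\le o(\Lambda\varepsilon_1)+O(\sqrt{\Lambda\varepsilon_1})+O(\sqrt{\alpha r})=o(y).
\]
By Lemma \ref{one}, $|(J\eta)_i|\le x+2$ on all but a fraction $o(1)$ of the sites. Hence, again on all but a fraction $o(1)$,
\begin{equation}\label{second}
(J\sigma_1)_i=y\,[\xi_i+o(1)].
\end{equation}
Since $y\to\infty$, this gives $M_2=1-o(1)$, and for $A=1$ also $E_2=o(1)$.

Finally let $A=1$. In the state $\xi$, all but a fraction $o(1)$ of the fields lie within $\Lambda/5$ of $\Lambda\xi_i$, and these sites have margin $\Lambda/4$. Choose $\varepsilon\to0$ so slowly that $\sigma_2\in B(\xi,\varepsilon)$ and the exceptional fraction is below $\varepsilon/2$. Then $\delta_\varepsilon=o(\Lambda)$, and Lemma \ref{trap} keeps the state in $B(\xi,\varepsilon)$ for all later times.
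\end{proof}

For $A<1$, (\ref{second}) and the last paragraph give $\sup_{t\ge2}E_t=o(1)$ at every connectivity if the threshold is raised to $y/2$ at $t=1$ and to $\Lambda/2$ afterwards. Part (c) says that at extreme dilution no such adjustment is needed.

\begin{proof}[Proof of (c)]
We follow (\ref{rec}) for finitely many steps and then use the invariant ball. If $A<1$, induction with $\theta>\kappa\sqrt{1+2\gamma}$ gives, for all $t$,
\begin{equation}\label{Q}
Q_t\le A+\Lambda^{-1-2\gamma},\qquad\Pr(|\omega_t|>\theta)\le\Lambda^{-1-2\gamma}.
\end{equation}
If $A=1$, then $Q_t\le1$. In either case $\nu_t\to0$ uniformly in $t$.

Put $y_t=(s-1)b\,\bar m_t$, so that $y_0=\Lambda'M_0>0$. When $\bar m_t\ge0$, the output $F_\theta(h_t)$ is nondecreasing in $S$, so its covariance with $S$ is nonnegative. Thus
\begin{equation}\label{cov}
y_{t+1}\ge\Lambda'M_{t+1}.
\end{equation}

It suffices to find a time with $y_t\ge\Lambda^{\gamma/2}$. At such a time an active site is updated correctly unless $S<(s-1)b/2$ or $|\omega_t|>y_t/2-2$, and both events have negligible probability. With (\ref{Q}) this gives $E_{t+1}\le2\Lambda^{-1-2\gamma}$. So w.h.p.\ $\sigma_{t+1}$ lies in the invariant ball $B(\xi,\Lambda^{-1-\gamma})$.

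If $x>0$, then (\ref{y}) and (\ref{cov}) show that $t=1$ will do.

Let $x=0$, so that $\kappa>a$. Require $\delta<a/4$ and $a^2<\kappa^2(1-\delta)(1-\gamma)$. Call the time $t$ regular if
\[
m_t\ge1-\delta,\qquad Q_t\ge(1-\delta)A,\qquad y_t>0 .
\]
Time $0$ is regular. At a regular time define the odd increasing function
\[
\psi(w)=\tfrac12\av{F_\theta(w+m_t+\omega_t)+F_\theta(w-m_t+\omega_t)}.
\]
Since $b_+\ge b_-$ and $\Pr(S=-k)=(b_-/b_+)^k\Pr(S=k)$,
\[
M_{t+1}\ge\av{\psi(\bar m_tS)}
=\sum_{k>0}\Pr(S=k)\big[1-(b_-/b_+)^k\big]\psi(\bar m_tk)\ge\tfrac12\psi(y_t/2).
\]
In the last step we kept only the terms $k\ge(s-1)b/2$. They carry probability $1-o(1)$ and have $(b_-/b_+)^k\le e^{-\Lambda'}$. For $0\le w\le\delta$ we have $0\le m_t-\theta-w\le a$, and so
\[
\psi'(w)\ge\frac1{2\nu_t}\,\varphi\Big(\frac{m_t-\theta-w}{\nu_t}\Big)
\ge\exp\Big[-\frac{a^2}{2(1-\delta)\nu^2}\Big]\ge\Lambda^{-1+\gamma}.
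\]
Combining this with (\ref{cov}) yields
\begin{equation}\label{grow}
y_{t+1}\ge\tfrac15\Lambda^\gamma\min(y_t,\delta).
\end{equation}

If $t$ is regular and $y_t\le\delta$, then $|\bar m_tS|\le2\delta$ and $|\omega_t|\le\delta$ with probability $1-o(1)$, uniformly in $t$. On this event $F_\theta(h_t)=\lambda$, so $t+1$ is regular too. By (\ref{grow}), $y_t$ therefore grows geometrically until it exceeds $\delta$ at a regular time. One step later it exceeds $\delta\Lambda^\gamma/5\ge\Lambda^{\gamma/2}$.
\end{proof}

We turn next to low activity, where the threshold is tuned to the concept. The scaling (\ref{scal}) is no longer assumed. Put
\begin{equation}\label{ac}
\ell=\ln(1/A),\qquad
\alpha_c=\frac{\Lambda^2}{2rA\ell}=\frac{sb^4}{1+(s-1)b^4}\,\frac1{2A\ln(1/A)} .
\end{equation}
The last factor is the sparse-coding law of \cite{TF88}. The first is the signal-to-noise ratio familiar from learning with examples \cite{F90,DB97,AABD22}. We show that their product is the exact capacity of the dynamics.

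\begin{theorem}\label{cap}
Let $A\to0$ and $\Lambda/\ln\ell\to\infty$, and put $\varepsilon=A/\ell^2$. For every connectivity the following hold w.h.p.
\begin{itemize}
\item[(a)] Suppose that $M_0$ is bounded away from zero and $\alpha\le\beta^2M_0^2\alpha_c$, with fixed $0<\beta<1$. With the threshold $\theta=(1+\beta)\Lambda M_0/2$ one has $\sigma_t\in B(\xi,\varepsilon)$ for all $t\ge1$. In particular $\sup_{t\ge1}E_t/A\le4/\ell^2$.
\item[(b)] Suppose that $\liminf\alpha/\alpha_c>1$. For every threshold, every state of $B(\xi,\varepsilon)$ is mapped to a state with $E\ge(1-o(1))A$.
\end{itemize}
\end{theorem}

With $d=1$, part (a) shows that the concept is retained at all loadings below $\alpha_c$. Above $\alpha_c$, part (b) excludes any fixed point or cycle in the same neighbourhood. With $d=0$ and fixed $b$, an example is categorized in one step, and permanently, at all loadings below $b^2\alpha_c$.

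\begin{proof}
Put $W=\nu\sqrt{2\ell}=\Lambda\sqrt{\alpha/\alpha_c}$. For fixed $w>0$,
\begin{equation}\label{Atail}
\Pr(|\omega|>wW)=A^{w^2+o(1)} .
\end{equation}
Since $\ln(e/\varepsilon)\simeq\ell$, (\ref{delta}) gives $\delta_\varepsilon=O(\nu+\Lambda/\ell)=o(W+\Lambda)$.

(a) Here $W\le\beta\Lambda M_0$. Put $\delta=(1-\beta)/4$, so that $\theta=(1-2\delta)\Lambda M_0$. Consider the fields in either of the states $\sigma_0$ and $\xi$. By Lemma \ref{one}, (\ref{tails}) and (\ref{Atail}), there is a constant $c>0$ with the following two properties. An active site has $\xi h>(1-\delta)\Lambda M_0$ except with probability $e^{-c\Lambda}+A^c$. A silent site has $|h|<(1-3\delta)\Lambda M_0$ except with probability $A^{1+c}$, because $1-3\delta>\beta$.

The total exceptional fraction is $o(\varepsilon)$, since $\Lambda/\ln\ell\to\infty$. For the state $\sigma_0$ this gives $\sigma_1\in B(\xi,\varepsilon)$. For the state $\xi$ it shows that all other sites have margin $\delta\Lambda M_0\ge\delta_\varepsilon$. Lemma \ref{trap} makes the ball invariant.

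(b) Choose $\beta<\beta'<1$ with $\liminf\beta W/\Lambda>1$. In the state $\xi$, all but a fraction $o(1)$ of the active sites have $|h|\le\beta W$, because their signal is $(1+o(1))\Lambda$ and $\nu=o(W)$. By (\ref{Atail}), a fraction $A^{\beta'^2+o(1)}\gg A$ of the silent sites have $|h|>\beta'W$.

By Lemma \ref{trap}, passing to any state of $B(\xi,\varepsilon)$ changes the fields by $o(W)$, except on a fraction $\varepsilon/2=o(A)$ of all sites. If $\theta\ge(\beta+\beta')W/2$, almost all active sites are therefore switched off, and $E\ge(1-o(1))A$. For a smaller threshold, a fraction of silent sites much larger than $A$ is switched on, and $E\gg A$.
\end{proof}

\section*{5. Concluding remarks}

For large $sb^2$ the transition from retrieval to categorization lies at $x+\theta+\kappa=1$. The unit signal of an example has to overcome the pull of the other examples, the threshold, and the crosstalk taken at the tail probability $1/(sb^2)$. At low activity the categorization capacity is given by (\ref{ac}), and at fixed $sb^4$ it grows without bound as $A\to0$. Neither formula depends on the connectivity. Stability holds against all perturbations within the stated balls, so it does not rest on any symmetry assumption for the overlaps.

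The results are asymptotic, and they are not meant to reproduce the phase diagrams drawn in \cite{DB97} for $s=5$. They leave open the critical surface itself and the case $A<1$, $\kappa\ge\theta$. Outside extreme dilution, two further questions remain beyond the transition. One is the fate of the exactly unperturbed example when $sb^3\to0$. The other is the long-time behaviour for $A<1$ when the threshold is not raised.

\end{document}
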